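\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,mathtools,thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tmix}{t_{\mathrm{mix}}^{(\mu,p,q)}(G)}
\newcommand{\pmin}{p_{\min}}
\newcommand{\pu}{p_{\mathrm{u}}(q,d)}
\newcommand{\rrg}{\mathcal{G}(d,n)}
\newcommand{\Cw}{\mathsf{C}_{\mathrm{w}}}
\newcommand{\Ce}{\mathsf{C}_e}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\TV}[1]{\left\|#1\right\|_{\mathrm{TV}}}

\title{A Short Proof of Logarithmic Mixing for Random Walks\\ on Dynamical Random Cluster Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a random walk on a random $d$-regular graph whose edges open and close according to random cluster Glauber dynamics, each edge being updated at rate $\mu$. Galanis, Goldberg and Mifsud proved that, for $q\geq 1$ and $p<\pu$, the walk and its environment jointly mix in time $\Theta(\log n)$ when $\mu\geq\varepsilon\log n$. We give a short proof of their theorem. We condition on the environment and show that, in expectation, each step of the walk shrinks its squared $\ell^2$ distance from the uniform distribution by a fixed factor. This replaces the coupling, the path counts and the analysis of cut edges in the original proof. The argument gives the upper bound $O((1+1/\mu)\log n)$ for every $\mu>0$, so the mixing time remains $\Theta(\log n)$ at constant update rates, a case that they left open.
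\end{abstract}

\section{Introduction}

A random walk on a static random regular graph with $n$ vertices mixes in time of order $\log n$. Suppose instead that the walk may only use a sparse set of edges, the \emph{environment}, which changes over time. At any given moment the walker may then be confined to a very small component, and it can only travel far because the components change. This paper gives a short analysis of such a walk when the environment is a dynamical random cluster model.

The model is due to Lelli and Stauffer~\cite{LS}. Let $G=(V,E)$ be a $d$-regular graph on $n$ vertices, let $p\in(0,1)$ and $q\geq 1$, and put
\[
\pmin\coloneqq \frac{p}{q(1-p)+p}\leq p.
\]
The state at time $t$ is a pair $(\eta_t,X_t)\in\{0,1\}^E\times V$. An edge $e$ is \emph{open} if $\eta_t(e)=1$, and it is a \emph{cut edge} if no path of open edges avoiding $e$ joins its endpoints. Each edge $e$ has a Poisson clock $\Ce$ of rate $\mu>0$, and each ring of $\Ce$ carries a \emph{mark} $U$ that is uniform on $(0,1)$. At such a ring, $e$ is set to open if $U\leq\pmin$, or if $U\leq p$ and $e$ is not a cut edge. Otherwise it is set to closed. The walker $X_t$ has a Poisson clock $\Cw$ of rate $1$. At each ring it selects one of the $d$ incident edges uniformly, and crosses it if it is open. All clocks, marks and selections are independent.

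The environment $(\eta_t)$ is unaffected by the walker. It is the Glauber dynamics for the random cluster measure $\pi_{G,p,q}(\eta)\propto p^{|\eta|}(1-p)^{|E|-|\eta|}q^{\kappa(\eta)}$, where $|\eta|$ counts open edges and $\kappa(\eta)$ counts components. Writing $\pi_V$ for the uniform distribution on $V$ and $\Law(\cdot)$ for the law of a random variable, the mixing time of the joint process is
\[
\tmix\coloneqq\max_{\eta_0,X_0}\ \inf\Big\{t\geq 0:\ \TV{\Law(\eta_t,X_t)-\pi_{G,p,q}\times\pi_V}\leq \tfrac14\Big\}.
\]

Let $\rrg$ be the uniform distribution on simple $d$-regular graphs with $n$ vertices, and let $\pu$ be the uniqueness threshold of the random cluster model on the wired $d$-regular tree (see \cite[Section~2]{BG}). We prove the following.

\begin{restatable}{theorem}{mainThm}\label{thm:main}
Let $d\geq 3$ be an integer, let $q\geq 1$ and let $0<p<\pu$. There are constants $c,C>0$, depending only on $d$, $p$ and $q$, such that with probability $1-o(1)$ over $G\sim\rrg$, simultaneously for all $\mu>0$,
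\[
c\log n\ \leq\ \tmix\ \leq\ C\Big(1+\frac1\mu\Big)\log n.
\]
In particular, for any fixed $\varepsilon>0$, we have $\tmix=\Theta(\log n)$ for all $\mu\geq\varepsilon$, and hence for all $\mu\geq\varepsilon\log n$.
\end{restatable}

The case $\mu\geq\varepsilon\log n$ is the main theorem of Galanis, Goldberg and Mifsud~\cite[Theorem~1]{GGM}, who posed slower environments as an open problem. Theorem~\ref{thm:main} determines the order of the mixing time whenever $\mu$ is bounded away from zero. For $\mu\to0$ it gives an upper bound, whose sharpness we do not address.

\medskip
\noindent\textbf{Related Work.}
When $q=1$ the edges evolve independently, and the model is the random walk on dynamical percolation of Peres, Stauffer and Steif~\cite{PSS15}. Hermon and Sousi~\cite{HS} compared that walk with the simple random walk on an arbitrary graph, and their results yield the upper bound of Theorem~\ref{thm:main} for $q=1$. Their proof uses regeneration times that rely on the independence of the edges. For general $q$, Lelli and Stauffer~\cite{LS} treated the torus at small $p$ by a multi-scale coupling. The proof in~\cite{GGM} is a coupling in three phases. It bounds from below the probabilities of individual trajectories, and sums these bounds using path counts of Lubetzky and Sly~\cite{LuS}.

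Our proof combines ideas that are known in other settings. The closest result is that of Peres, Sousi and Steif~\cite[Theorem~2.1]{PSS18}. They condition on a Markovian environment and use evolving sets to bound the mixing of the walk in terms of conductances averaged over one step of the environment. We follow the same principle, but replace evolving sets by a direct $\ell^2$ computation. That computation is the mean-square argument used by Boyd, Ghosh, Prabhakar and Shah~\cite{BGPS} for gossip algorithms with independent random matrices, applied here conditionally on the past. The $\ell^2$ method for lazy walks goes back to Mihail~\cite{Mihail}, and has been used on dynamic graphs in~\cite{SZ,CSZ,SS}. Finally, both \cite{LS} and \cite{GGM} use the observation that a mark below $\pmin$ opens an edge in every configuration. Our contribution is to show that the walk can be analysed with no further information about the update rule.

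\section{Proof Overview}

Throughout, logarithms without a base are natural. For $f\colon V\to\mathbb{R}$ we write $\|f\|^2=\sum_x f(x)^2$ and $\|f\|_1=\sum_x|f(x)|$. The initial state $(\eta_0,X_0)$ is deterministic and arbitrary.

\medskip
\noindent\textbf{High-Level Strategy.}
By the triangle inequality,
\begin{equation}\label{eq:split}
\TV{\Law(\eta_t,X_t)-\pi_{G,p,q}\times\pi_V}
\leq \TV{\Law(\eta_t,X_t)-\Law(\eta_t)\times\pi_V}+\TV{\Law(\eta_t)-\pi_{G,p,q}}.
\end{equation}
The last term involves only the environment. To bound the first term on the right, we condition on the entire evolution of the environment. The law of the walker then evolves by symmetric stochastic matrices, and each step reduces its squared $\ell^2$ norm by at least a sum of non-negative terms, one for each open edge. By linearity of expectation, we only need a lower bound on the probability that a single edge is open, given the past. Correlations between edges play no role. Nor do we need to know which edges are cut edges, since an extra open edge only adds a non-negative term to the sum.

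\medskip
\noindent\textbf{Mixing of the walker.}
For $\gamma\in(0,1]$, call a $d$-regular graph $G$ a \emph{$\gamma$-expander} if its simple random walk has spectral gap at least $\gamma$, that is, if
\begin{equation}\label{eq:gap}
\frac1d\sum_{\{x,y\}\in E}\big(f(x)-f(y)\big)^2\geq\gamma\|f\|^2
\qquad\text{whenever }\sum_{x\in V}f(x)=0.
\end{equation}
The following classical fact is Bollob\'as's bound on edge expansion~\cite{Bol} combined with Cheeger's inequality~\cite[Chapter~13]{LP}.

\begin{theorem}\label{thm:expander}
For each $d\geq3$ there is $\gamma\in(0,1]$ such that $G\sim\rrg$ is a $\gamma$-expander with probability $1-o(1)$.
\end{theorem}

Our main lemma, proved in Section~\ref{sec:walker}, says that on an expander the walker soon becomes nearly uniform and nearly independent of the environment. It holds for all $p\in(0,1)$, whether or not the environment has mixed.

\begin{restatable}{lemma}{walkerLem}\label{lem:walker}
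Let $G$ be a $d$-regular $\gamma$-expander on $n$ vertices, and let $a\coloneqq\pmin\,\mu/(\mu+2)$. If $t\geq 24\log(64n)/(a\gamma)$, then $\TV{\Law(\eta_t,X_t)-\Law(\eta_t)\times\pi_V}\leq 1/8$.
\end{restatable}

\noindent\textbf{Mixing of the environment.}
The \emph{discrete-time Glauber dynamics} updates one uniformly chosen edge per step, by the rule in the introduction. Let $m(G)$ be its worst-case mixing time to total variation distance $1/4$.

\begin{theorem}[Blanca and Gheissari {\cite[Theorem~1.1]{BG}}]\label{thm:BG}
Let $d\geq3$, $q\geq1$ and $0<p<\pu$. There is a constant $C_0$ such that $m(G)\leq C_0\,n\log n$ with probability $1-o(1)$ over $G\sim\rrg$.
\end{theorem}

This theorem concerns the environment alone, and is also an input to the proof in~\cite{GGM}. Some bound of this kind is necessary, because the joint process cannot mix before its environment does. It is the only place where we use $p<\pu$. We need just its statement, and not the sparsity estimates from its proof that are adapted in~\cite{GGM}. The transfer to continuous time is routine.

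\begin{restatable}{lemma}{envLem}\label{lem:env}
If $t\geq 64\,m(G)/(\mu|E|)$, then $\TV{\Law(\eta_t)-\pi_{G,p,q}}\leq 1/8$.
\end{restatable}

\noindent\textbf{The lower bound.}
The usual counting argument gives the last ingredient. It is proved, together with Lemma~\ref{lem:env}, in Section~\ref{sec:routine}.

\begin{restatable}{lemma}{lowerLem}\label{lem:lower}
For every $d$-regular graph $G$ on $n\geq4$ vertices and every $\mu>0$, we have $\tmix\geq\frac12\log_{d+1}(n/4)$.
\end{restatable}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Theorems~\ref{thm:expander} and~\ref{thm:BG}, with probability $1-o(1)$ the graph $G$ is a $\gamma$-expander and satisfies $m(G)\leq C_0\,n\log n$. This event does not depend on $\mu$. Fix such a graph and any $\mu>0$, and let
\[
T\coloneqq\max\left\{\frac{24}{\pmin\,\gamma}\Big(1+\frac2\mu\Big)\log(64n),\ \ \frac{128\,C_0}{d\,\mu}\log n\right\}.
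\]
Since $|E|=dn/2$, Lemmas~\ref{lem:walker} and~\ref{lem:env} both apply at time $T$. By~\eqref{eq:split}, the distance from $\pi_{G,p,q}\times\pi_V$ at time $T$ is at most $1/4$ from every initial state. Hence $\tmix\leq T\leq C(1+1/\mu)\log n$ for a constant $C=C(d,p,q)$. The lower bound is Lemma~\ref{lem:lower}.
\end{proof}

\section{Contraction given the environment: Proof of Lemma~\ref{lem:walker}}\label{sec:walker}

In this section we run $\Cw$ at rate $2$, and let the walker ignore each ring independently with probability $1/2$. By Poisson thinning, this does not change the law of $(\eta_t,X_t)_{t\geq0}$. Let $\tau_1<\tau_2<\cdots$ be the ring times of $\Cw$, and let $\tau_0=0$. Almost surely, no edge clock rings at any of these times.

Let $\F$ be the $\sigma$-field generated by the ring times of all the clocks, including $\Cw$, and by all the marks. Let $\F_k\subseteq\F$ be generated by the ring times and marks up to and including time $\tau_k$. Thus $\F$ determines the whole trajectory of the environment, while the walker's coin tosses and edge selections are independent of $\F$.

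\begin{lemma}\label{lem:open}
For every $k\geq0$ and $e\in E$, we have $\Pb[\eta_{\tau_{k+1}}(e)=1\mid\F_k]\geq a$, where $a=\pmin\,\mu/(\mu+2)$.
\end{lemma}

\begin{proof}
By the strong Markov property, the clocks and marks after time $\tau_k$ are independent of $\F_k$. With probability $\mu/(\mu+2)$, the next ring of $\Ce$ precedes the next ring of $\Cw$, so that $\Ce$ rings during $(\tau_k,\tau_{k+1})$. Marks are independent of ring times, so on this event the last such ring has mark at most $\pmin$ with probability $\pmin$. That ring opens $e$ whatever the configuration, and $e$ is still open at time $\tau_{k+1}$.
\end{proof}

For $\eta\in\{0,1\}^E$, let $P_\eta$ be the transition matrix of the walker at one ring of $\Cw$ in the environment $\eta$. It moves along each open incident edge with probability $1/(2d)$, and otherwise stays put. This matrix is symmetric and stochastic, and for every $f\colon V\to\mathbb{R}$,
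\[
\langle f,P_\eta f\rangle=\|f\|^2-\frac1{2d}\sum_{e=\{x,y\}\in E}\eta(e)\big(f(x)-f(y)\big)^2 .
\]
Since $(f(x)-f(y))^2\leq 2f(x)^2+2f(y)^2$, the right-hand side lies in $[0,\|f\|^2]$. Every eigenvalue $\lambda$ of $P_\eta$ therefore lies in $[0,1]$ and satisfies $\lambda^2\leq\lambda$. It follows that $\|P_\eta f\|^2\leq\langle f,P_\eta f\rangle$, that is,
\begin{equation}\label{eq:step}
\|P_\eta f\|^2\leq\|f\|^2-\frac1{2d}\sum_{e=\{x,y\}\in E}\eta(e)\big(f(x)-f(y)\big)^2 .
\end{equation}

Given $\F$, the sequence $(X_{\tau_k})_{k\geq0}$ is a time-inhomogeneous Markov chain whose $k$th step has matrix $P_{\eta_{\tau_k}}$. Define
\[
f_k(x)\coloneqq\Pb[X_{\tau_k}=x\mid\F]-\frac1n .
\]
Then $\sum_x f_k(x)=0$. Since each $P_\eta$ is symmetric and fixes constant functions,
\begin{equation}\label{eq:rec}
f_{k+1}=P_{\eta_{\tau_{k+1}}}f_k .
\end{equation}
As $f_0$ is deterministic, \eqref{eq:rec} shows by induction that $f_k$ is $\F_k$-measurable. By~\eqref{eq:step}, the sequence $\|f_k\|$ is non-increasing.

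\begin{lemma}\label{lem:contract}
If $G$ is a $\gamma$-expander, then $\Ex\big[\|f_k\|^2\big]\leq e^{-a\gamma k/2}$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:step} to~\eqref{eq:rec} and take expectations given $\F_k$. Since $f_k$ is $\F_k$-measurable, Lemma~\ref{lem:open} and then~\eqref{eq:gap} give
\[
\Ex\big[\|f_{k+1}\|^2\mid\F_k\big]
\leq\|f_k\|^2-\frac a{2d}\sum_{\{x,y\}\in E}\big(f_k(x)-f_k(y)\big)^2
\leq\Big(1-\frac{a\gamma}2\Big)\|f_k\|^2 .
\]
The claim follows by induction, since $\|f_0\|^2=1-1/n\leq1$.
\end{proof}

It remains to pass from the ring times to a fixed time.

\walkerLem*

\begin{proof}
Let $k\coloneqq\lceil 2\log(64n)/(a\gamma)\rceil$. Since $a\gamma\leq1$, we have $k\leq3\log(64n)/(a\gamma)$, and so $t\geq8k$. Lemma~\ref{lem:contract} gives $\Ex[\|f_k\|^2]\leq1/(64n)$.

Let $N$ be the number of rings of $\Cw$ in $[0,t]$, so that $X_t=X_{\tau_N}$. Both $N$ and $\eta_t$ are $\F$-measurable. Hence, for all $\omega\in\{0,1\}^E$ and $x\in V$,
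\[
\Pb[\eta_t=\omega,\ X_t=x]-\frac1n\,\Pb[\eta_t=\omega]=\Ex\big[\mathbf{1}_{\{\eta_t=\omega\}}\,f_N(x)\big].
\]
Summing absolute values over $\omega$ and $x$, we obtain
\[
\TV{\Law(\eta_t,X_t)-\Law(\eta_t)\times\pi_V}\leq\tfrac12\,\Ex\big[\|f_N\|_1\big].
\]
We always have $\|f_N\|_1\leq2$. If $\tau_k\leq t$, then $N\geq k$ and so $\|f_N\|_1\leq\sqrt n\,\|f_N\|\leq\sqrt n\,\|f_k\|$. Since $\Ex[\tau_k]=k/2$, the inequalities of Markov and Jensen give
\[
\tfrac12\,\Ex\big[\|f_N\|_1\big]
\leq\Pb[\tau_k>t]+\frac{\sqrt n}{2}\,\Ex\big[\|f_k\|^2\big]^{1/2}
\leq\frac{k}{2t}+\frac1{16}\leq\frac18 .\qedhere
\]
\end{proof}

\section{The environment and the lower bound: Proofs of Lemmas~\ref{lem:env} and~\ref{lem:lower}}\label{sec:routine}

\envLem*

\begin{proof}
Write $m=m(G)$. The edge clocks together ring at rate $\mu|E|$, and each ring belongs to an independent, uniformly chosen edge. Thus $\eta_t$ is the state of the discrete-time dynamics after $M$ steps, where the number $M$ of rings in $[0,t]$ is independent of those steps. After $4m$ or more steps, the discrete-time dynamics is within distance $2^{-4}$ of $\pi_{G,p,q}$, by submultiplicativity~\cite[Section~4.5]{LP}. The time of the $4m$th ring has mean $4m/(\mu|E|)\leq t/16$, so $\Pb[M<4m]\leq1/16$ by Markov's inequality. Adding the two errors proves the lemma.
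\end{proof}

\lowerLem*

\begin{proof}
Let $r\coloneqq\lfloor\log_{d+1}(n/4)\rfloor$, and let $B$ be the ball of radius $r$ around $X_0$ in $G$. Then $|B|\leq(d+1)^r\leq n/4$. To leave $B$, the walker must attempt at least $r+1$ moves, and the expected number of attempts by time $t$ is $t$. For every $t<(r+1)/2$, Markov's inequality therefore gives $\Pb[X_t\in B]>1/2$, whereas $\pi_V(B)\leq1/4$. The distance from $\pi_{G,p,q}\times\pi_V$ exceeds $1/4$ at all such times, so $\tmix\geq(r+1)/2\geq\frac12\log_{d+1}(n/4)$.
\end{proof}

\end{document}
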